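# Complete corrected diffusion approximations for ruin probabilities in Markov random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{(X_n,S_n),n\ge0\}$ be a Markov random walk on a general state space, and let $\tau(b)$ be the first time that $S_n$ exceeds $b$. For zero drift we expand $P_x\{\tau(b)\le n,\,S_n\le c\}$ to every order in $n^{-1/2}$, by a single formula that is uniform in $b\ge0$ and $c\le b$. We assume a spectral gap, an exponential moment, a mild regularity property and a weak form of Cramér's condition, and we show that the last is necessary. No minorization, density or assumption on the ladder chain is needed. We also obtain complete expansions for small drift, with finite and infinite horizon. The results apply to random coefficient models, and to the vector and operator norms of all strongly irreducible, proximal products of i.i.d. random matrices with an exponential moment, including finitely supported ones.

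## 1. Introduction

Let $\{X_n,n\ge0\}$ be a Markov chain on a measurable space $\mathcal X$. Let $S_n=\xi_1+\dots+\xi_n$, with $S_0=0$, be a real additive component: given the past, the law of $(X_n,\xi_n)$ depends only on $X_{n-1}$. The pair $(X_n,S_n)$ is a *Markov random walk*. We write $P_x$ and $E_x$ when $X_0=x$. For $b\ge0$ put $\tau=\tau(b)=\inf\{n\ge1:S_n>b\}$. Our subject is
$$P_x\{\tau(b)\le n,\ S_n\le c\},\qquad c\le b. \tag{1.1}$$
Together with the law of $S_n$, this determines finite-time ruin probabilities and the error probabilities of truncated sequential tests. For zero drift and unit variance, the reflection principle suggests the approximation $\Phi((c-2b)/\sqrt n)$, where $\Phi$ is the standard normal distribution function. The problem is to correct it.

For i.i.d. increments, the first correction is due to Siegmund (1979) and Siegmund and Yuh (1982). Higher order expansions go back to Borovkov (1962) and Nagaev (1970), and Blanchet and Glynn (2006) treated small drift with infinite horizon. Denisov, Tarasov and Wachtel (2026) obtained a corrected approximation for conditioned walks. For lattice walks, Tarasov (2026) gives three separate expansions, according to whether the endpoints are near the barrier. The higher order results rest on Wiener–Hopf factorization or time reversal. Factorization extends to finite Markov chains; see Presman (1969) and Lotov and Orlova (2006). Corrected Brownian approximations for finite chains are in Asmussen (1989) and Fuh (1997).

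Much less is known on a general state space. Fuh (2004) studied the first correction to (1.1), for $b$ of order $\sqrt n$, assuming a minorization, a transition density and uniform ergodicity of the ladder chain. Products of matrices with discrete law have neither a minorization nor a density. For such products, Grama, Le Page and Peigné (2017) found the leading term of $P_x\{\tau>n\}$; Grama, Lauvergnat and Le Page (2018) did so for chains with a spectral gap. Grama, Quint and Xiao (2024a, b) found the leading term in the conditioned local limit theorem for vector norms, and announced work on the operator norm. Their main difficulty is that the increments of the reversed walk depend on its entire future.

In this paper we expand (1.1) to all orders on a general state space. One formula covers fixed $b$, $b$ of order $\sqrt n$ and every other scale, and likewise for $b-c$. Under our standing assumptions, the joint law of the maximum and the endpoint has a complete expansion exactly when the law of $S_n$ has a complete Edgeworth expansion. We work with an exponential moment and do not seek minimal moment conditions.

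The proof uses neither factorization nor time reversal. Far from the barrier, the generating function of (1.1) is a multiple of a known eigenfunction. We determine the multiple by stopping the walk in a finite strip, where everything is analytic, and then compare strips of different widths. A separate argument shows that (1.1) varies slowly in $n$, which allows us to invert the generating function. All approximation errors are smaller than any power, so crude polynomial bounds suffice throughout.

Section 2 states the results and Section 3 gives the examples. Sections 4–6 contain the proofs. The Appendix treats the unrestricted walk.

## 2. Main results

Let $w:\mathcal X\to[1,\infty)$ be measurable. Let $\mathcal N$ be a Banach space of measurable complex functions on $\mathcal X$ that contains $1$ and $w$, and in which $|h(x)|\le\|h\|w(x)$. Put
$$\mathbf P_\theta h(x)=E_x[e^{\theta\xi_1}h(X_1)].$$
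The letters $C$ and $c_0$ denote positive constants that may change from line to line. We use the following conditions.

**C1.** There is an invariant probability $\pi$, with $\pi(w)<\infty$, such that $\|\mathbf P_0^nh-\pi(h)\|\le Ce^{-c_0n}\|h\|$.

**C2.** For some $\theta_0>0$, $E_x[e^{\theta_0|\xi_1|}w(X_1)]\le Cw(x)$, and $\theta\mapsto\mathbf P_\theta$ is analytic from $\{|\theta|<\theta_0\}$ to the bounded operators on $\mathcal N$.

**C3.** If $F:\mathbf R^n\to\mathbf C$ is bounded and Lipschitz, then $x\mapsto E_x[F(S_1,\dots,S_n)h(X_n)]$ lies in $\mathcal N$, with norm at most $Cn^C(\sup|F|+\operatorname{Lip}F)\|h\|$.

**C4.** For all $\delta,K>0$ there is $C$ such that
$$|E_x[e^{itS_n}h(X_n)]|\le Cn^{-K}\|h\|\,w(x)\qquad\text{for }\delta\le|t|\le n^K.$$

From now on $\|h\|\le1$, and $O_w(\varepsilon)$ denotes a quantity bounded by $C\varepsilon w(x)$. Constants may depend on the walk and on orders of expansion such as $j,J,K$, but not on $x,h,b,c,n$ or the other running variables.

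Under C1 and C2, analytic perturbation theory [Nagaev (1957); Kato (1976), Chapter VII] provides $\delta\in(0,\theta_0/2)$ and analytic families $\lambda(\theta)\in\mathbf C$, $r_\theta\in\mathcal N$, $\nu_\theta\in\mathcal N^*$ on $|\theta|\le2\delta$ with
$$\mathbf P_\theta r_\theta=\lambda(\theta)r_\theta,\qquad \|\mathbf P_\theta^nh-\lambda(\theta)^n\nu_\theta(h)r_\theta\|\le Ce^{-c_0n}. \tag{2.1}$$
Here $\nu_\theta(1)=1$, $\lambda(0)=1$, $r_0=1$ and $\nu_0=\pi$. Put $\Lambda=\log\lambda$. The drift, variance and third cumulant are $\mu=\Lambda'(0)$, $\sigma^2=\Lambda''(0)$ and $\kappa=\Lambda'''(0)$.

**We assume C1–C3, $\mu=0$ and $\sigma=1$ throughout.** Let
$$m(x)=\partial_\theta r_\theta(x)|_{\theta=0}=\lim_{n\to\infty}E_xS_n,$$
so that $\pi(m)=0$. Decreasing $\delta$, we have $|\Lambda(\theta)-\theta^2/2|\le|\theta|^2/4$, and hence
$$|\lambda(u+it)|\le e^{u^2-t^2/4}. \tag{2.2}$$
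Define the analytic function $\theta(s)$ near $0$ by
$$\Lambda(\theta(s))=s^2/2,\qquad\theta(s)=s-\kappa s^2/6+O(s^3).$$

**Remark 1.** Condition C3 is automatic for weighted supremum norms. For i.i.d. increments, C4 is weaker than Cramér's condition. Also, C4 forces $\sigma>0$: if $\mu=\sigma=0$, then (2.1) makes $E_xS_n^2$ bounded, so $E_xe^{itS_n}$ does not tend to $0$ for small $t$.

Our first result is a uniform theorem for the discounted renewal function of the paths that have crossed the barrier. For $b,v\ge0$ put
$$U_n(x,b,v)=E_x[h(X_n);\ \tau(b)\le n,\ S_n\le b-v],\qquad U(s)=\sum_{n\ge0}e^{-ns^2/2}U_n,$$
and let $\mathcal D=\{s:\operatorname{Re}s>0,\ \operatorname{Re}s^2\ge|s|^3\}$.

**Theorem 1.** *Assume C4. There are functions $A_j(x,b,v)=O_w(1)$, linear in $h$, such that for every $J$, as $s\to0$ in $\mathcal D$,*
$$s^2U(s)=e^{-\theta(s)b+\theta(-s)v}\sum_{j=0}^JA_j(x,b,v)s^j+O_w(|s|^{J+1}) \tag{2.3}$$
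*uniformly in $b,v\ge0$. We have $A_0=\pi(h)$, and $A_1$ does not depend on $v$. Moreover, for every $K$ and all $L\ge1$,*
$$A_j(x,b,v)-A_j(x,b',v')=O_w(L^{-K})\quad\text{if }b\wedge L=b'\wedge L,\ \ v\wedge L=v'\wedge L. \tag{2.4}$$

Thus $A_j$ converges faster than any power as $b\to\infty$, as $v\to\infty$, or both. Define $a_j(x,b,v)$ by the identity of formal power series
$$\sum_ja_js^j=\exp\{(s-\theta(s))b+(s+\theta(-s))v\}\sum_jA_js^j. \tag{2.5}$$
The exponent is $O(s^2)$. Hence $a_j$ is a combination of $A_0,\dots,A_j$ whose coefficients are polynomials in $(b,v)$ of degree at most $\lfloor j/2\rfloor$. Let
$$\mathcal E_{n,J}(x,c)=\sum_{j=0}^Jn^{-j/2}\sum_{i=0}^jq_{ij}(x)\,\Phi^{(j+2i)}(c/\sqrt n)$$
be the Edgeworth approximation to $E_x[h(X_n);S_n\le c]$; the $q_{ij}$ are given in (A.1).

**Theorem 2.** *Assume C4. For every $J\ge0$, uniformly in $b\ge0$ and $c\le b$,*
$$E_x[h(X_n);\ \tau(b)\le n,\ S_n\le c]=\mathcal R_{n,J}(x,b,c)+O_w(n^{-(J+1)/2}), \tag{2.6}$$
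*where*
$$\mathcal R_{n,J}(x,b,c)=\sum_{j=0}^{2J}\frac{a_j(x,b,b-c)}{n^{j/2}}\,\Phi^{(j)}\Big(\frac{c-2b}{\sqrt n}\Big).$$
*Consequently,*
$$E_x\Big[h(X_n);\ \max_{k\le n}S_k\le b,\ S_n\le c\Big]=\mathcal E_{n,J}(x,c)-\mathcal R_{n,J}(x,b,c)+O_w(n^{-(J+1)/2}). \tag{2.7}$$
*Conversely, suppose (2.7) holds for every $J$ with some coefficients $q_{ij}=O_w(1)$ and $a_j=O_w((1+b+v)^{j/2})$. Then C4 holds.*

The first correction is explicit. Write $\phi=\Phi'$.

**Corollary 1.** *Assume C4. The expectation*
$$\rho(x,b)=E_x[S_\tau-b+m(X_\tau)]$$
*converges absolutely, and $\rho(x,b)=\rho+O_w((1+b)^{-K})$ for a constant $\rho$ and every $K$. With $\zeta=(c-2b)/\sqrt n$, uniformly in $b\ge0$ and $c\le b$,*
$$P_x\{\tau\le n,\,S_n\le c\}=\Phi(\zeta)+\frac{\phi(\zeta)}{\sqrt n}\Big\{\frac\kappa6+m(x)-2\rho(x,b)-\frac{\kappa c\,\zeta}{6\sqrt n}\Big\}+O_w\Big(\frac1n\Big). \tag{2.8}$$

**Corollary 2.** *Assume C4. There are functions $V_i$ such that, for every $J$,*
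$$E_x[h(X_n);\ \tau(b)>n,\ S_n\le b-v]=\sum_{i=0}^J\frac{V_i(x,b,v)}{n^{i+1/2}}+O_w\Big(\frac{(1+b+v)^C}{n^{J+3/2}}\Big). \tag{2.9}$$
*The coefficient $V_0$ does not depend on $v$. For $h=1$ it equals $\sqrt{2/\pi}\,\{b+\rho(x,b)-m(x)\}$.*

**Remark 2.** Taking $v=0$ in (2.9) gives complete expansions of $P_x\{\tau>n\}$ and, by differencing, of $P_x\{\tau=n\}$. Subtracting two values of $v$ gives the conditioned local limit theorem to all orders, beginning with the power $n^{-3/2}$.

**Remark 3.** For the stationary start and $b\to\infty$, (2.8) differs from formula (2.10) of Fuh (2004) in two places. The constant $\rho$ contains the limiting mean of $m(X_\tau)$ as well as the mean overshoot, and the additive constant is $\kappa/6$ rather than $\kappa/3$.

We turn to nonzero drift. For small real $\alpha$ we have $r_\alpha\ge0$, by (2.1) with $h=1$. Since $E_xr_\alpha(X_n)\to\pi(r_\alpha)>0$, the eigenvalue equation gives $r_\alpha>0$. For small real $s$, let $P^s_x$ be the law of the twisted walk, whose density on paths of length $n$ is
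$$\frac{r_\alpha(X_n)}{r_\alpha(x)}\,e^{\alpha S_n-ns^2/2},\qquad\alpha=\theta(s).$$
Its drift is $s+O(s^2)$.

**Theorem 3.** *Assume C4.*

(i) *Fix $B>2$. Suppose that $|s|\sqrt n\le B$, and that $b$ and $b-c$ lie in $[n^{1/B},B\sqrt n]$. Put $\zeta=(c-2b-sn)/\sqrt n$. For every $J$,*
$$r_{\theta(s)}(x)\,P^s_x\{\tau\le n,\,S_n\le c\}=e^{2sb}\sum_{j=0}^J\frac{f_j\Phi(\zeta)+g_j\phi(\zeta)}{n^{j/2}}+O_w(n^{-(J+1)/2}), \tag{2.10}$$
*where $f_j,g_j$ are polynomials in $(b/\sqrt n,\,c/\sqrt n,\,s\sqrt n)$ whose coefficients depend only on $x$. In particular, for fixed $x$ and with $n_c=n+\kappa c/3$,*
$$P^s_x\{\tau\le n,\,S_n\le c\}=e^{2s(b+\rho-m(x))}\,\Phi\Big(\frac{c+\kappa/6+m(x)-2(b+\rho)}{\sqrt{n_c}}-s\sqrt{n_c}\Big)+O\Big(\frac1n\Big). \tag{2.11}$$

(ii) *Let $\Delta=\theta(s)-\theta(-s)$. For every $J$, as $s\downarrow0$, uniformly in $b\ge0$,*
$$r_{\theta(-s)}(x)\,P_x^{-s}\{\tau(b)<\infty\}=e^{-\Delta b}\sum_{j=0}^Jd_j(x,b)s^j+O_w(s^{J+1}). \tag{2.12}$$
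*Here $d_0=1$ and $d_1=m(x)-2\rho(x,b)$. Each $d_j$ is $O_w(1)$ and converges faster than any power as $b\to\infty$.*

## 3. Examples

### 3.1. Random coefficient models

Let $\mathcal N$ carry the norm $\sup|h|/w$. Suppose that the chain is $w$-uniformly ergodic and that the moment bound in C2 holds. Then C1–C3 hold, analyticity following from the power series of $e^{\theta\xi_1}$.

Suppose also that, for some $l\ge1$, $\eta>0$, some set $\mathcal C$ with $\pi(\mathcal C)>0$ and probabilities $\Psi$ and $q_{x,x'}$,
$$P_x\{X_l\in dx',\,S_l\in du\}\ge\eta\,1_{\mathcal C}(x)\,\Psi(dx')\,q_{x,x'}(du), \tag{3.1}$$
where the characteristic functions satisfy $\sup_{x,x'}\sup_{|t|\ge\delta}|\hat q_{x,x'}(t)|<1$ for every $\delta>0$. We check C4.

For $|t|\ge\delta$ we have $|\mathbf P_{it}^lh|\le Q|h|$, where $Q=\mathbf P_0^l-\eta'1_{\mathcal C}\otimes\Psi$ is a positive kernel and $\eta'>0$. The functions $Q^j1$ decrease to some $g$ with $Qg=g$. Integrating against $\pi$ gives $\Psi(g)=0$. Hence $\mathbf P_0^lg=g$, so $g$ is constant and therefore zero. By C1,
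$$Q^{2k+j}w\le\mathbf P_0^{lk}Q^j\mathbf P_0^{lk}w\le\pi(w)\pi(Q^j1)+Ce^{-c_0k}w\le w/2$$
for large $j$ and $k$. This proves C4.

Now let $X_n=\beta_nX_{n-1}+\varepsilon_n$, where $(\beta_n)$ and $(\varepsilon_n)$ are independent i.i.d. sequences. Assume that $E|\beta_1|<1$, that $E|\varepsilon_1|<\infty$, and that $\varepsilon_1$ has a positive continuous density. Let $\xi_n=f(X_n)-\pi(f)$, where $f$ is bounded and measurable and has a continuous nonzero derivative on some compact interval $I$. An example from sequential estimation is $f(x)=x^2/(1+\varsigma^2x^2)$ with $\varsigma>0$.

The transition density is bounded below on compact sets, and $w(x)=1+|x|$ satisfies a geometric drift condition. So the chain is $w$-uniformly ergodic [Meyn and Tweedie (1993), Theorem 16.0.1]. Condition (3.1) holds with $l=2$, with $\mathcal C=[0,1]$, with $\Psi$ uniform on $[0,1]$, and with $q_{x,x'}$ a translate of the image under $f$ of the uniform law on $I$. Theorems 1–3 therefore apply to $S_n/\sigma$.

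### 3.2. Products of random matrices

Let $M_1,M_2,\dots$ be i.i.d. in $\mathrm{GL}_d(\mathbf R)$, with $d\ge2$. Put $G_n=M_n\cdots M_1$ and $N(g)=\max(\|g\|,\|g^{-1}\|)$, and let $\gamma_1\ge\gamma_2$ be the two largest Lyapunov exponents. We make the classical assumptions of Le Page (1982).

**(M)** $EN(M_1)^a<\infty$ for some $a>0$. The semigroup generated by the support of $M_1$ preserves no finite union of proper nonzero subspaces, and it contains a matrix with a simple dominant eigenvalue.

**Proposition 1.** *Under (M) there is $\sigma>0$ such that Theorems 1–3 and Corollaries 1 and 2 hold for*
$$S_n=(\log\|G_nM\|-n\gamma_1)/\sigma,$$
*uniformly over all $d\times d$ matrices $M$ of norm one.*

A matrix $M$ of rank one gives the vector norm $|G_nx|$, and $M=I$ gives the operator norm. For example, for fixed $b\ge0$ and every $J$,
$$P\{\|G_k\|\le e^{k\gamma_1+\sigma b}\text{ for all }k\le n\}=\sum_{i=0}^JV_i(b)\,n^{-i-1/2}+O(n^{-J-3/2}),$$
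where $V_0(b)=\sqrt{2/\pi}\,b+O(1)$.

*Proof.* We use three consequences of (M), from Bougerol and Lacroix (1985), Chapter III. Let $s_1\ge s_2$ denote the two largest singular values.

- (a) $\gamma_1>\gamma_2$, and $n^{-1}E\log|G_nx|\to\gamma_1$ uniformly over unit vectors $x$.
- (b) Almost surely $s_2(G_n)/s_1(G_n)\to0$, and the top right singular direction of $G_n$ converges. The law $\pi^*$ of the limit charges no hyperplane.
- (c) The stationary law on projective space has no atoms.

Let $\mathcal X$ be the set of positive semidefinite matrices of norm one. Put $X_0=MM^{\top}$ and
$$X_n=\frac{M_nX_{n-1}M_n^{\top}}{\|M_nX_{n-1}M_n^{\top}\|},\qquad\xi_n=\tfrac12\log\|M_nX_{n-1}M_n^{\top}\|-\gamma_1.$$
The sum of the increments is $\log\|G_nM\|-n\gamma_1$. It suffices to verify C1–C4 and then divide by $\sigma$, which is positive by Remark 1. We identify the states of rank one with points of projective space.

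*Conditions C1–C3.* Let $\operatorname{dist}$ be the sine of the Hilbert–Schmidt angle on $\mathcal X$. The two largest singular values of $X\mapsto gXg^{\top}$ on symmetric matrices are $s_1^2$ and $s_1s_2$. So $g$ multiplies $\operatorname{dist}(X,X')$ by at most
$$Cs_1^3s_2/(|gx|^2|gx'|^2),$$
where $x,x'$ are top unit eigenvectors of $X,X'$. By (a), for $g=G_{n_0}$ with $n_0$ large, the logarithm of the multiplier has negative mean, uniformly in $X,X'$.

As in Le Page (1982), we use the exponential moment, the inequality $e^u\le1+u+u^2e^{|u|}$ and iteration. For small $\vartheta>0$, two copies driven by the same matrices then satisfy
$$E\operatorname{dist}(X_n,X_n')^\vartheta\le Ce^{-c_0n}\operatorname{dist}(X_0,X_0')^\vartheta. \tag{3.2}$$
Take $w=1$, and let $\mathcal N$ be the space of $\vartheta$-Hölder functions. Then (3.2) gives C1, and $\pi$ is the stationary law on projective space. By (a), $\mu=0$. Next,
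$$|\xi_1|\le C+\log N(M_1),\qquad|\xi_1-\xi_1'|\le CN(M_1)^4\operatorname{dist}(X_0,X_0').$$
For small $\vartheta$ and $\theta_0$, these bounds give C2 by the power series of $e^{\theta\xi_1}$. With (3.2) they also give $\sum_kE|\xi_k-\xi_k'|^\vartheta\le C\operatorname{dist}(X_0,X_0')^\vartheta$, and C3 follows.

*Condition C4.* For split groups, Li (2022) proves a much stronger estimate. The weak form that we need follows from a version of the argument of Dolgopyat (1998).

Let $x,e$ be orthonormal, and let $y,y'$ be independent with law $\pi^*$. By (b), the three numbers
$$\langle y,x\rangle,\qquad\langle y',x\rangle,\qquad\frac{\langle y,e\rangle}{\langle y,x\rangle}-\frac{\langle y',e\rangle}{\langle y',x\rangle}$$
are almost surely nonzero. By compactness and (b), there is $\eta>0$ such that all three exceed $\eta$ in modulus with probability at least $1/2$, for all $x,e$ and all large $\ell$, when $y,y'$ are replaced by the top right singular vectors of two independent copies of $G_\ell$.

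Put $D=\log|G_\ell(x+\varepsilon e)|-\log|G_\ell x|$. On $\{|\langle y,x\rangle|\ge\eta\}$, the derivative of $D$ in $\varepsilon$ tends uniformly to $\langle y,e\rangle/\langle y,x\rangle$ as $\varepsilon\to0$ and $s_2/s_1\to0$. So for small $\varepsilon$ and large $\ell$, two independent copies of $D$ differ by an amount between $\eta\varepsilon/2$ and $4\varepsilon/\eta$ with probability at least $1/4$. Hence, for some $\varepsilon_0>0$,
$$1-|Ee^{itD}|\ge c_0(t\varepsilon)^2\qquad\text{if }0<\varepsilon\le\varepsilon_0/(1+|t|). \tag{3.3}$$

Fix $\delta,K,K'$. Let $n$ be large, let $\ell=\lceil(\log n)^2\rceil$, and let $\delta\le|t|\le n^K$. Suppose that $|f|\le1$ and $\|f\|\le n^{K'}$, and put $\Theta=1-|\mathbf P_{it}^\ell f|^2$.

Let $Z$ and $Z'$ be the values of $e^{itS_\ell}f(X_\ell)$ from the starting lines $x$ and $x'=x+\varepsilon e$. Their variances are at most $\Theta(x)$ and $\Theta(x')$, so $|EZ'\bar Z|\ge1-2\Theta(x)-2\Theta(x')$. Also, by (3.2),
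$$E|f(X_\ell')\overline{f(X_\ell)}-1|\le\Theta(x)+Ce^{-c_0\ell}n^{K'}.$$
Therefore (3.3) gives
$$c_0(t\varepsilon)^2\le3\Theta(x)+3\Theta(x')+Ce^{-c_0\ell}n^{K'}. \tag{3.4}$$

Take independent lines $x_0,x_0'$ with law $\pi$. Let $u_k$ be the sine of the angle between $G_kx_0$ and $G_kx_0'$, so that $u_k\ge N(M_k)^{-4}u_{k-1}$. Put $\varepsilon_t=\eta_1/(1+|t|)$, with $\eta_1$ small. By (c), (3.2) and Markov's inequality, with probability at least $1/2$ we have
$$u_0>\varepsilon_t,\qquad u_\ell\le\varepsilon_t,\qquad\max_{k\le\ell}N(M_k)\le\ell^{2/a}.$$
On this event $\ell^{-8/a}\varepsilon_t\le u_k\le\varepsilon_t$ for some $k\le\ell$.

Both lines have law $\pi$ at every time $k$. Apply (3.4) whenever $u_k$ lies in that range, take expectations and sum over $k$. This gives $\pi(\Theta)\ge\ell^{-C}$. By C1 and C3,
$$|\mathbf P_{it}^{2\ell}f|^2\le\mathbf P_0^\ell(1-\Theta)\le1-\ell^{-C}/2. \tag{3.5}$$

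Finally, C3 gives $\|\mathbf P_{it}^kh\|\le n^C$ for $k\le n$. As long as $\sup|\mathbf P_{it}^kh|\ge n^{-K}$, we may apply (3.5) to this function divided by its supremum. The supremum never increases, and $(1-\ell^{-C}/2)^{n/(5\ell)}<n^{-K}$ for large $n$. This proves C4. ∎

## 4. Proof of Theorem 1

We follow the distance to the barrier. For $y\in\mathbf R$ put $Y_k=y-S_k$, and write $P_{x,y}$ for the law of $(X_k,Y_k)$. Let
$$\mathbf Pf(x,y)=E_{x,y}f(X_1,Y_1),\qquad\tau=\inf\{k\ge0:Y_k<0\},\qquad h_v(x,y)=h(x)1_{\{y\ge v\}}.$$
Then $U_k(x,y,v)=E_{x,y}[h_v(X_k,Y_k);\tau\le k]$, and this formula extends $U_k$ and $U$ to $y<0$.

Throughout, $L$ is a large integer. A quantity is *negligible* if it is $O_w(L^{-K})$ for every $K$.

**Lemma 1.**

(i) $E_xw(X_k)=O_w(1)$.

(ii) *For $k\ge1$ and $u\ge0$, $\ E_x[w(X_k);\max_{j\le k}|S_j|\ge u]=O_w(ke^{-c_0\min(u^2/k,\,u)})$.*

(iii) *If $k\ge L$ and $\varepsilon=L^{-K}$, then $E_x[w(X_k);|S_k-u|\le\varepsilon]=O_w(\varepsilon)$, uniformly in $u$.*

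(iv) *Let $W\ge1/\delta$, let $y\in[0,W]$, and let $T$ be the exit time of $Y$ from $[0,W]$. Then*
$$E_{x,y}[w(X_k);T>k]=O_w(e^{-c_0k/W^2}),\qquad E_{x,y}\big[w(X_T)e^{c_0T/W^2+\theta_0|\xi_T|}\big]=O_w(W^2).$$

*Proof.* Part (i) follows from C1. By (2.1) and (2.2), $E_x[w(X_j)e^{\theta S_j}]=O_w(e^{j\theta^2})$ for real $|\theta|\le\delta$. Chernoff's bound, a union bound over $j$ and (i) give (ii).

Esseen's concentration inequality [Petrov (1975), Chapter III] states that
$$E_x[w(X_k);|S_k-u|\le\varepsilon]\le C\varepsilon\int_{|t|\le1/\varepsilon}|\mathbf P_{it}^kw(x)|\,dt.$$
For (iii), use (i) when $|t|\le\delta$. Otherwise use C4 and $|\mathbf P_{it}^kw|\le\mathbf P_0^{k-L}|\mathbf P_{it}^Lw|$.

For $\varepsilon=W$, (2.1) and (2.2) bound the right side by $CWk^{-1/2}w(x)$. This is at most $w(x)/2$ when $k$ is a large multiple of $W^2$, and iteration gives the first bound in (iv). The second follows by summing over the values of $T$ and applying C2 to the last step. ∎

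Call $f$ *elementary* if
$$f(x,y)=E_{x,y}[h(X_N);\ Y_0\in I_0,\dots,Y_N\in I_N],$$
where $0\le N\le L^{30}$, the $I_j$ are intervals, and $I_0$ has length at most $L^{30}$. Such functions need not have any regularity. The next lemma shows that $L$ unrestricted steps leave only their low frequencies.

**Lemma 2.** *For every $K$ there is $C$ with the following property. For each elementary $f$ there is an analytic function $\hat f$ on $|\theta|<2\delta$ such that*
$$|\hat f(\theta)|\le L^C\sup_{y\in I_0}|e^{\theta y}|$$
*and, uniformly in $k\ge L$ and $y\in\mathbf R$,*
$$\mathbf P^kf(x,y)=\frac1{2\pi i}\int_{-i\delta}^{i\delta}\lambda(\theta)^kr_\theta(x)e^{-\theta y}\hat f(\theta)\,d\theta+O_w(L^{-K}). \tag{4.1}$$
*If $N=0$, one may take $\hat f(\theta)=\nu_\theta(h)\int_{I_0}e^{\theta y}dy$.*

*Proof.* Put $\varepsilon=L^{-K-30}$. Choose smooth functions $0\le\chi_j\le1_{I_j}$ that agree with $1_{I_j}$ except within $\varepsilon$ of the endpoints, and whose $i$th derivatives are $O(\varepsilon^{-i})$ for $i\le4$. Let
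$$g(x,y)=E_{x,y}\Big[h(X_N)\prod_{j=0}^N\chi_j(Y_j)\Big].$$
By Lemma 1(i) and (iii), $\mathbf P^k|f-g|=O_w((N+1)\varepsilon)=O_w(L^{-K})$ for $k\ge L$.

By C3, the map $y\mapsto g(\cdot,y)$ is twice continuously differentiable into $\mathcal N$. It vanishes outside $I_0$, and it and its first two derivatives have norm at most $L^C$. So $\tilde g_\theta=\int e^{\theta y}g(\cdot,y)\,dy$ is entire in $\theta$, and $\|\tilde g_{it}\|\le L^C/(1+t^2)$. Fourier inversion gives
$$\mathbf P^kg(x,y)=\frac1{2\pi}\int_{\mathbf R}e^{-ity}\,\mathbf P_{it}^k\tilde g_{it}(x)\,dt.$$

Take $K'=C+K$. The range $|t|>L^{K'}$ contributes $O_w(L^{-K})$, by Lemma 1(i). So does the range $\delta<|t|\le L^{K'}$, by C4 applied to $L$ of the $k$ steps. On $|t|\le\delta$, (2.1) gives (4.1) with $\hat f(\theta)=\nu_\theta(\tilde g_\theta)$. When $N=0$, the stated choice differs from this one by $O(\varepsilon)$ on the imaginary axis. ∎

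Now put
$$z=e^{-s^2/2},\qquad\theta_\pm=\theta(\pm s),\qquad e_{\pm s}(x,y)=r_{\theta_\pm}(x)e^{-\theta_\pm y}.$$
Then $z\mathbf Pe_{\pm s}=e_{\pm s}$. Define also
$$\mathbf R=\sum_{k\ge0}z^k\mathbf P^k,\qquad\beta(s)=\frac{s^2\nu_{\theta_-}(h)}{\theta_-\Lambda'(\theta_-)},\qquad\mathcal D_L=\{s\in\mathcal D:L^{-9}\le|s|\le L^{-8}\}.$$
The function $\beta$ is analytic near $0$, with $\beta(0)=\pi(h)$. For $s\in\mathcal D_L$ we have
$$|z|\le e^{-L^{-27}/2},\qquad\pm\operatorname{Re}\theta_\pm\ge c_0L^{-9}.$$
In particular, $\sum_k|z|^k\le CL^{27}$, and terms with $k>L^{28}$ may be discarded from any series $\sum_kz^kO_w(1)$.

**Lemma 3.**

(i) *Let $s\in\mathcal D_L$, let $K$ be given, and let $f$ be elementary with $I_0\subset(-\infty,0]$. There is a number $c_f$ such that $\mathbf Rf=c_fe_s+O_w(L^{-K})$ on $\{y\ge L\}$.*

(ii) *For $y\le0$ there are functions $B_L(s;x,y)=O_w(1)$, analytic in $|s|\le L^{-3}$, such that*
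$$s^2\,\mathbf Rh_0(x,y)-e^{-\theta_-y}B_L(s;x,y)\quad\text{is negligible for }s\in\mathcal D_L.$$
*The difference $B_L-\beta(s)r_{\theta_-}(x)$ vanishes for $y\le-L$, and for every $y$ it is $O(s^2)$ at $s=0$.*

*Proof.* We shift contours, as Stone (1965) did for the renewal theorem. For elementary $f$ and $s\in\mathcal D_L$, summing (4.1) gives
$$\mathbf Rf=\sum_{k<L}z^k\mathbf P^kf+\frac1{2\pi i}\int_{-i\delta}^{i\delta}\frac{(z\lambda(\theta))^L}{1-z\lambda(\theta)}\,r_\theta(x)e^{-\theta y}\hat f(\theta)\,d\theta+O_w(L^{27-K}). \tag{4.2}$$
For $\delta$ small, $|1-z\lambda(\theta)|\ge c_0|\theta-\theta_+||\theta-\theta_-|$ on $|\theta|\le2\delta$. Put $\gamma=L^{-1/2}$. By (2.2),
$$|\lambda(u+it)|^L\le Ce^{-Lt^2/4}\qquad\text{for }|u|\le\gamma.$$

(i) For $y\ge L$, the finite sum in (4.2) is negligible by Lemma 1(ii). Move the contour to $\operatorname{Re}\theta=\gamma$. To the right of the imaginary axis, $|e^{-\theta y}\hat f(\theta)|\le L^Ce^{-L\operatorname{Re}\theta}$. So the new vertical segment and the two horizontal segments contribute negligibly. The only pole crossed is $\theta_+$, and its residue is a multiple of $e_s$. Since $K$ is arbitrary, (i) follows.

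(ii) Put $W=L^{30}$. For $y\le0$, Lemma 1(ii) allows us to replace $h_0$ by $f=h(x)1_{[0,W]}(y)$ with negligible error. For this function,
$$\hat f(\theta)=\nu_\theta(h)(e^{\theta W}-1)/\theta.$$
Move the contour to $\operatorname{Re}\theta=-\gamma$. The horizontal segments are negligible. Since $e^{\theta_-W}$ is negligible, the pole $\theta_-$ contributes $s^{-2}\beta(s)e_{-s}$, up to a negligible term.

Let $Q_L(s;x,y)$ be the finite sum in (4.2) plus the integral over the new vertical segment. It is analytic in $|s|\le L^{-3}$ and is $O_w(L^2)$ there. For $y\le-L$ it is negligible, by Lemma 1(ii) and because $|e^{-\theta y}|\le e^{-\sqrt L}$ on that segment. We may therefore take
$$B_L=\beta(s)r_{\theta_-}(x)+1_{\{y>-L\}}\,s^2e^{\theta_-y}Q_L.\qquad∎$$

The next lemma is the central step.

**Lemma 4.** *For $y,v\ge0$ there are functions $\mathsf A_L(s;x,y,v)=O_w(L^8)$, analytic in $|s|\le L^{-8}$, that depend on $(y,v)$ only through $(y\wedge L,\,v\wedge L)$, and such that*
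$$s^2U(s)-e^{-\theta_+y+\theta_-v}\,\mathsf A_L(s;x,y,v)\quad\text{is negligible for }s\in\mathcal D_L, \tag{4.3}$$
*uniformly in $y,v\ge0$.*

*Proof.* Fix $v$, $K$ and $s\in\mathcal D_L$. Decomposing at the last visit of $Y$ to $(-\infty,0)$ gives $U=\sum_{j\ge1}z^j\mathbf Rf_j$, where
$$f_j(x,y)=1_{\{y<0\}}E_{x,y}[h(X_j);\ Y_1\ge0,\dots,Y_{j-1}\ge0,\ Y_j\ge v].$$
We may discard the terms with $j>L^{28}$. By C2, we may also restrict $f_j$ to $y\ge-L$. The remaining functions are elementary, so Lemma 3(i) provides a number $c_*$ with
$$U=c_*e_s+O_w(L^{-K})\qquad\text{on }\{y\ge L\}. \tag{4.4}$$

Let $T$ be the exit time of $Y$ from $[0,L^2]$, and define
$$\mathbf Hf(x,y)=E_{x,y}[z^Tf(X_T,Y_T);\ Y_T<0].$$
For $y\in[0,L^2]$, both $f=U$ and $f=e_s$ satisfy $f(x,y)=E_{x,y}[z^Tf(X_T,Y_T)]$. For $U$ this is the strong Markov property. For $e_s$ it is optional stopping, justified by Lemma 1(iv).

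Subtract the two identities. Use (4.4) when $Y_T>L^2$, and use $U=\mathbf Rh_v$ when $Y_T<0$. This gives
$$U=c_*e_s+\mathbf H(\mathbf Rh_v-c_*e_s)+O_w(L^{4-K})\qquad\text{on }\{0\le y\le L^2\}. \tag{4.5}$$
Fix a state $x_0$. Comparing (4.4) and (4.5) at $(x_0,L)$, we obtain
$$c_*\,\mathbf He_s(x_0,L)=\mathbf H\mathbf Rh_v(x_0,L)+O(L^{4-K}). \tag{4.6}$$

By Lemma 1(iv), $\mathbf He_s(x_0,L)$ is analytic and $O(L^4)$ on $|s|\le L^{-3}$. Its value at $s=0$ is
$$P_{x_0,L}\{Y_T<0\}\ge P_{x_0}\{S_{L^3}>L\}-P_{x_0}\Big\{\max_{k\le L^3}|S_k|>L^2-L\Big\}.$$
The right side tends to $1/2$, by the central limit theorem implied by (2.1) and by Lemma 1(ii). Cauchy's estimate now gives $|\mathbf He_s(x_0,L)|\ge1/4$ on $|s|\le L^{-8}$, for large $L$.

For $y<0$ put $\tilde B(x,y)=e^{-\theta_-y}B_L(s;x,y-v)$. By Lemma 3(ii), $s^2\mathbf Rh_v-e^{\theta_-v}\tilde B$ is negligible, and $\tilde B=\beta(s)e_{-s}$ whenever $v\ge L$. Define
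$$\tilde c=\frac{\mathbf H\tilde B(x_0,L)}{\mathbf He_s(x_0,L)},\qquad\mathsf A_L=\tilde c\,r_{\theta_+}(x)+1_{\{y<L\}}\,e^{\theta_+y}\,\mathbf H(\tilde B-\tilde c\,e_s)(x,y). \tag{4.7}$$
By Lemma 1(iv), $\mathsf A_L$ is analytic and $O_w(L^8)$ on $|s|\le L^{-8}$. It depends only on $(y\wedge L,v\wedge L)$, and it does not depend on $K$.

By (4.6), $s^2c_*=e^{\theta_-v}\tilde c+O(L^{4-K})$. Substitute this into (4.4) for $y\ge L$ and into (4.5) for $y<L$. The difference in (4.3) is then $O_w(L^{8-K})$, and $K$ is arbitrary. ∎

**Proof of Theorem 1.** Let $L$ run through the large powers of $2$, and put $\varrho=(2L)^{-8}$. We claim that
$$\mathsf A_{2L}-\mathsf A_L\ \text{ is negligible on }|s|\le\varrho/2,\ \text{ uniformly in }y,v. \tag{4.8}$$
Both functions depend only on $(y\wedge2L,\,v\wedge2L)$, so we may assume $y,v\le2L$. The exponential factor in (4.3) is then bounded below. The real segment $[\varrho/4,\varrho/2]$ lies in $\mathcal D_L\cap\mathcal D_{2L}$. By (4.3), the difference in (4.8) is negligible on this segment. It is also $O_w(L^8)$ on $|s|\le\varrho$.

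We apply the two-constants theorem [Ransford (1995), Section 4.3] in the slit disc. It says that an analytic function bounded by $M$ on this disc, and by $\varepsilon\le M$ on this segment, is bounded by $\varepsilon^\omega M^{1-\omega}$ on $|s|\le\varrho/2$. Here $\omega>0$ is an absolute constant. This proves (4.8).

Let $A_{L,j}$ be the Taylor coefficients of $\mathsf A_L$ at $0$. By (4.8) and Cauchy's estimate, $A_{2L,j}-A_{L,j}$ is negligible for each $j$. So $A_j=\lim_LA_{L,j}$ exists, and $A_j-A_{L,j}$ is negligible, uniformly in $y,v$. Taking $L$ fixed gives $A_j=O_w(1)$. Since $A_{L,j}$ depends only on $(y\wedge L,v\wedge L)$, we also get (2.4).

Given a small $s\in\mathcal D$, choose $L$ with $L^{-9}\le|s|\le L^{-17/2}$. The Taylor remainder of $\mathsf A_L$ after order $J'$ is
$$O_w\big(L^8(|s|L^8)^{J'+1}\big)=O_w\big(L^{8-(J'+1)/2}\big),$$
which is $O_w(|s|^{J+1})$ for large $J'$. Replace each $A_{L,j}$ by $A_j$ and discard the terms with $j>J$. Then (4.3) gives (2.3).

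Finally, by Lemma 3(ii), $\tilde B=\beta(s)e_{-s}+O(s^2)$ for every $v$. So (4.7) shows that $A_{L,0}=\pi(h)$ and that $A_{L,1}$ does not depend on $v$. All the constructions are linear in $h$. ∎

## 5. Proof of Theorem 2

Theorem 1 describes the generating function only near $z=1$. We first show that the rest of the circle does not matter. In this section, *negligible* means $O_w(n^{-K})$ for every $K$.

Fix a smooth function $\psi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For real $\omega$ put
$$p=1/n+i\omega,\qquad s=\sqrt{2p},$$
using the principal branch. When $|\omega|\le n^{-3/4}$ and $n$ is large, we have $s\in\mathcal D$ and $|s|\le Cn^{-3/8}$.

**Lemma 5.** *Uniformly in $b,v\ge0$, and up to a negligible error,*
$$U_n=\frac1{2\pi}\int\psi(n^{3/4}\omega)\,e^{np}\,U(s)\,d\omega. \tag{5.1}$$

*Proof.* The right side equals $\sum_{l\ge-n}e^{-l/n}\psi_lU_{n+l}$, where
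$$\psi_l=\frac1{2\pi}\int\psi(n^{3/4}\omega)e^{-il\omega}d\omega.$$
For every $K$ we have $|\psi_l|\le Cn^{-3/4}(1+|l|n^{-3/4})^{-K}$. Also $\sum_l\psi_l=1$, and $\sum_l\psi_ll^j=0$ for $j\ge1$. So the terms with $|l|>n^{4/5}$ are negligible. For a sequence $(u_l)$, put
$$\mathcal Lu=\sum_{|l|\le n^{4/5}}e^{-l/n}\psi_lu_l-u_0.$$
We must show that $\mathcal L(U_{n+l})$ is negligible.

Taylor's formula and the vanishing moments give, for every $K$,
$$\mathcal L(e^{\eta l})=O(n^{-K})\qquad\text{if }\eta\in\mathbf C,\ |\eta|\le Cn^{-0.9}. \tag{5.2}$$
Let $L=\lceil n^{0.92}\rceil$. We claim that
$$\mathcal L\big(\mathbf P^{2L+l}f(x,y)\big)\ \text{ is negligible for elementary }f. \tag{5.3}$$
Indeed, insert (4.1) with $\theta=it$. The range $|t|>n^{-0.45}$ is negligible by (2.2). On the remaining range, (5.2) applies with $\eta=\Lambda(it)$. Statement (5.3) remains true when $I_0$ is unbounded and $N\le n$, because Lemma 1(ii) allows us to intersect $I_0$ with $[y-n,y+n]$.

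Write $U_k=\mathbf P^kh_v-F_k$, where $F_k(x,y)=E_{x,y}[h_v(X_k,Y_k);\tau>k]$. The first term is handled by (5.3) with $f=\mathbf P^{n-2L}h_v$.

For the second, let $W=n^{0.48}$ and let $T\ge0$ be the exit time of $Y$ from $[0,W]$. By Lemma 1(iv), up to a negligible error,
$$F_{n+l}(x,y)=E_{x,y}[F_{n+l-T}(X_T,Y_T);\ T\le n/2,\ Y_T>W]. \tag{5.4}$$
From a point $y'>W$, killing during the next $3L$ steps is negligible by Lemma 1(ii), since $W^2/L\asymp n^{0.04}$. Therefore, for $j\le n/2$,
$$F_{n+l-j}(x',y')-\mathbf P^{2L+l}F_{n-j-2L}(x',y')\quad\text{is negligible}.$$
The function $F_{n-j-2L}$ does not depend on $l$, and (5.3) applies to it. Since $E_{x,y}[w(X_T);T\le n/2]=O_w(n)$, applying $\mathcal L$ to (5.4) completes the proof. ∎

**Lemma 6.** *For all $j\ge0$ and $K$, uniformly in $u\ge0$,*
$$\frac1{2\pi}\int\psi(n^{3/4}\omega)\,e^{np}s^{j-2}e^{-su}\,d\omega=n^{-j/2}\Phi^{(j)}(-u/\sqrt n)+O\big(n^{-K}(1+u)^{-j}\big). \tag{5.5}$$

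*Proof.* If $u>n$, both terms are at most $n^Ce^{-c_0u/\sqrt n}$, because $\operatorname{Re}s\ge n^{-1/2}$. By continuity, we may therefore assume $0<u\le n$.

The Laplace transform of $t\mapsto\Phi(-u/\sqrt t)$ at $p$ is $s^{-2}e^{-su}$. Differentiate $j$ times in $u$ and invert the transform. This shows that (5.5) holds with no error if $\psi$ is replaced by $1$.

The function $g(p)=s^{j-2}e^{-su}$ is analytic off the negative axis and bounded by $C|p|^{j/2-1}$. By Cauchy's estimate,
$$|\partial_\omega^Ng|\le C|\omega|^{j/2-1-N}\qquad\text{for }|\omega|\ge n^{-3/4}/2,$$
uniformly in $u$. Integrate by parts $N>j/2$ times against $e^{in\omega}$. The part of the integral carrying the factor $1-\psi$ is then $O(n^{-N/4})$, and $N$ is arbitrary. ∎

**Proof of Theorem 2.** Put $v=b-c$ and $u=b+v=2b-c$. We first show that, for every $J'$ and small $s\in\mathcal D$,
$$s^2U(s)=e^{-su}\sum_{j=0}^{J'}a_js^j+O_w(|s|^{(J'+1)/2}). \tag{5.6}$$
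The exponential factor in (2.5) is bounded on the disc of radius $R=c_0(1+u)^{-1/2}$.

Suppose $|s|\le R/2$. Expand the product of that factor and $\sum_{j\le J'}A_js^j$ to order $J'$. The remainder is $O_w(|s|^{J'+1}(1+u)^{(J'+1)/2})$. Multiplying by $|e^{-su}|\le e^{-u|s|/\sqrt2}$ gives the error in (5.6).

Suppose $|s|>R/2$. Then $u\ge c_0|s|^{-2}$, and the main terms in both (2.3) and (5.6) are $O_w(e^{-c_0/|s|})$. So (5.6) holds in both cases.

Insert (5.6) into (5.1) and apply Lemma 6. For $J'\ge3$ we obtain
$$U_n=\sum_{j=0}^{J'}a_jn^{-j/2}\Phi^{(j)}(-u/\sqrt n)+O_w(n^{-3(J'-3)/16}).$$
Since $a_j=O_w((1+u)^{\lfloor j/2\rfloor})$, the $j$th term is $O_w(n^{-\lceil j/2\rceil/2})$. Take $J'$ large and discard the terms with $j>2J$. This proves (2.6), and (2.7) follows from Proposition 2 in the Appendix.

For the converse, let $b\to\infty$ in (2.7). Then $\mathcal R_{n,J}\to0$, so (A.2) holds for every $J$. Proposition 2 gives C4. ∎

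**Proof of Corollaries 1 and 2.** In (2.7), put $c=b-v$ and expand each derivative of $\Phi$ about $0$. The Taylor remainders are polynomial in $b+v$. The constant terms $\pi(h)/2$ cancel. Since $\Phi^{(k)}(0)=0$ for even $k\ge2$, only odd powers of $n^{-1/2}$ remain. This gives (2.9), with
$$V_0=\phi(0)\{2\pi(h)b+q_{01}-q_{11}-A_1\}, \tag{5.7}$$
which does not depend on $v$. In particular, $\tau<\infty$ almost surely.

Apply (2.9) with $h$ a multiple of $w$, and subtract the values at $0$ and $v$. We get
$$E_x[w(X_k);\ \tau>k,\ b-S_k<v]=O_w\big((1+b+v)^Ck^{-3/2}\big).$$
By C2, it follows that
$$E_x[w(X_\tau)e^{\theta_0(S_\tau-b)}]\le C\sum_{k\ge0}E_x[w(X_k)e^{-\theta_0(b-S_k)};\ \tau>k]<\infty.$$
Since $|m|\le Cw$, the expectation defining $\rho(x,b)$ converges absolutely.

Now take $h=1$ and $v\ge L$ in (4.7). We have
$$\beta(s)=1+\kappa s/6+O(s^2),\qquad e_{\pm s}=1\pm s\,(m(x)-y)+O(s^2).$$
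Put $Z=m(X_T)-Y_T$ and $\rho_L=E_{x_0,L}[Z\mid Y_T<0]$. Then $\tilde c=\beta(s)(1-2s\rho_L+O(s^2))$. For $b\ge L$ this gives
$$A_{L,1}=\kappa/6+m(x)-2\rho_L,$$
so $\rho_L$ converges to a constant $\rho$. For $b<L$ it gives
$$A_{L,1}=\kappa/6+m(x)-2E_{x,b}[Z;\,Y_T<0]-2\rho_L\,P_{x,b}\{Y_T>L^2\}.$$
Let $L\to\infty$ with $b$ fixed. By dominated convergence,
$$A_1=\kappa/6+m(x)-2\rho(x,b). \tag{5.8}$$
The rate of convergence of $\rho(x,b)$ to $\rho$ follows from (2.4).

By (2.5), $a_1=A_1$ and $a_2=A_2+\kappa c/6$. So (2.6) with $J=1$ gives (2.8). Finally, $q_{01}=-m(x)$ and $q_{11}=-\kappa/6$ when $h=1$, so (5.7) and (5.8) give the stated value of $V_0$. ∎

## 6. Proof of Theorem 3

(i) Put $\alpha=\theta(s)$ and $h=r_\alpha$, whose norm is bounded. The left side of (2.10) equals
$$e^{-ns^2/2}\int_{(-\infty,c]}e^{\alpha u}\,d_uU_n(x,b,b-u). \tag{6.1}$$
Integrate by parts. By Lemma 1(ii), the range $u<-\sqrt n\log n$ is negligible. On the remaining range $e^{\alpha u}\le n^C$. So we may replace $U_n$ by $\mathcal R_{n,J'}$ with $J'$ large, at the cost of an arbitrarily high power of $n^{-1}$.

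Since $b$ and $b-u$ are at least $n^{1/B}$, (2.4) lets us replace each $A_j$ by its limit. The $a_j$ then become polynomials in $(b,u)$. Undo the integration by parts, and expand $h=r_{\theta(s)}$ and $e^{(\alpha-s)u}$ in powers of $s$. We obtain an expansion of (6.1) in powers of $n^{-1/2}$. Each coefficient is an integral, with respect to $du/\sqrt n$, of a polynomial in $(u/\sqrt n,\,b/\sqrt n,\,s\sqrt n)$ against
$$e^{su-ns^2/2}\,\phi\Big(\frac{u-2b}{\sqrt n}\Big)=e^{2sb}\,\phi\Big(\frac{u-2b-sn}{\sqrt n}\Big).$$
The Taylor remainders are bounded by integrals of the same kind. Evaluating these Gaussian integrals over $(-\infty,c]$ gives (2.10).

To obtain (2.11), we compare first-order terms. Put
$$k=\kappa/6+m(x)-2(b+\rho),\qquad\zeta_u=(u+k)/\sqrt{n_u}.$$
Since $\pi(m)=0$, replacing $h=r_\alpha$ by $1$ changes only terms of order $1/n$. By (2.8), the smooth approximation to $U_n(x,b,b-u)$ agrees with $\Phi(\zeta_u)$ through order $n^{-1/2}$. To the same order,
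$$\phi(\zeta_u-s\sqrt{n_u})=\phi(\zeta_u)\,e^{\alpha u-ns^2/2+sk},\qquad d(\zeta_u-s\sqrt{n_u})=(1-s\kappa/6)\,d\zeta_u,$$
and $r_\alpha(x)=e^{sm(x)}$. Also $2(b+\rho-m(x))+k-\kappa/6=-m(x)$. Hence, through order $n^{-1/2}$,
$$r_\alpha(x)^{-1}e^{\alpha u-ns^2/2}\,d\Phi(\zeta_u)=e^{2s(b+\rho-m(x))}\,d\Phi(\zeta_u-s\sqrt{n_u}).$$
On $u\ge-\sqrt n\log n$, the omitted terms are $O(1/n)$ times a polynomial in $|u|/\sqrt n$ and the Gaussian density above. Integration gives (2.11).

(ii) We use the notation of Section 4. By the change of measure,
$$r_{\theta_-}(x)\,P_x^{-s}\{\tau<\infty\}=e^{\theta_-b}\,E_{x,b}[z^\tau e_{-s}(X_\tau,Y_\tau)].$$
Choose $L$ with $s\in\mathcal D_L$, and take $h=1$ and $v=L$. We have $U=E_{x,b}[z^\tau\,\mathbf Rh_L(X_\tau,Y_\tau)]$ and $E_{x,b}[z^\tau w(X_\tau)]=O_w(L^{27})$. So Lemma 3(ii) shows that, for every $K$,
$$s^2U(s)=\beta(s)\,e^{\theta_-L}\,E_{x,b}[z^\tau e_{-s}(X_\tau,Y_\tau)]+O_w(L^{-K}).$$
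Compare this with (2.3), and use (2.4) to replace $v=L$ by $v=\infty$. We obtain (2.12), with
$$\sum_jd_js^j=\beta(s)^{-1}\sum_jA_j(x,b,\infty)s^j.$$
The stated properties of the $d_j$ follow from Theorem 1 and (5.8). ∎

## Appendix. The unrestricted walk

Define $q_{ij}$ by the formal expansion
$$e^{-n\theta^2/2}\lambda(\theta)^n\nu_\theta(h)r_\theta(x)=\sum_{j\ge0}\sum_{i=0}^jq_{ij}(x)(-\theta)^j(n\theta^2)^i. \tag{A.1}$$
The following proposition is a standard application of the method of Nagaev (1957). We include it to identify the role of C4.

**Proposition 2.** *If C4 holds, then for every $J$, uniformly in $c$,*
$$E_x[h(X_n);\,S_n\le c]=\mathcal E_{n,J}(x,c)+O_w(n^{-(J+1)/2}). \tag{A.2}$$
*Conversely, if (A.2) holds for every $J$ with some coefficients $q_{ij}=O_w(1)$, then C4 holds.*

*Proof.* For $|c|>n$, (A.2) follows from C1 and Lemma 1(ii). For $|c|\le n$, apply Lemma 2 with $k=L=n$ and $y=c$ to $h(x)1_{[0,2n]}(y)$. Up to a negligible error, the left side of (A.2) equals
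$$\frac1{2\pi}\int_{-\delta}^\delta\lambda(it)^n\nu_{it}(h)r_{it}(x)\,e^{-itc}\,\frac{e^{2itn}-1}{it}\,dt.$$
Truncating (A.1) at $j=J$ changes the integrand by $O_w(|t|^J(1+nt^2)^{J+1}e^{-nt^2/4})$, whose integral is $O_w(n^{-(J+1)/2})$. Extend the remaining integrals to $\mathbf R$. They sum to $\mathcal E_{n,J}(x,c)-\mathcal E_{n,J}(x,c-2n)$, and the second term is negligible.

For the converse, integrate $e^{itc}$ by parts over $|c|\le n$ against the difference of the two functions in (A.2). The result is $O_w(n(1+|t|)n^{-(J+1)/2})$. The range $|c|>n$ is negligible by Lemma 1(ii), which does not use C4. The Fourier transform of $d\mathcal E_{n,J}$ is exponentially small for $|t|\ge\delta$. Taking $J$ large gives C4. ∎
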